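\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\ee{\mathbf{e}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\sM{\mathsf{M}}

\title{Common transversals of any number of subgroups of an abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ we characterize the families of $n$ subgroups of equal finite index in an abelian group that have a common transversal. The criterion is the solvability of a system of linear Diophantine equations, read off from a finite table that depends only on $n$. Up to this table, this answers a question of Kolountzakis from 1997, recently settled for $n=3$. It follows that a common transversal always exists when all prime divisors of the index are large in terms of $n$. The same results hold for common fundamental domains of $n$ lattices with a discrete sum.
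\end{abstract}

\maketitle

\section{Introduction}

Steinhaus's lattice problem, solved by Jackson and Mauldin \cite{JM02}, asks for a set that is a transversal of all rotated copies of $\ZZ^2$ at once. The study of the corresponding problem for finitely many lattices led Kolountzakis \cite{Kol97} to the following question.
\begin{center}
Which families $A_1,\dots,A_n$ of subgroups of equal finite index\\ in an abelian group $G$ have a common transversal?
\end{center}
Two subgroups always have one, and so do subgroups whose sum is direct \cite{Kol97}. The $p+1$ subgroups of order $p$ in $(\ZZ/p)^2$ have none. For the two factors and the diagonal of $X\times X$, a common transversal amounts to a complete mapping of $X$, the subject of the Hall--Paige theorem \cite{HP55}. If $X$ is cyclic and the antidiagonal is added, we get the toroidal queens problem.

Aivazidis, Loukaki and Sambale \cite{ALS24} treated three cyclic subgroups, and also isomorphic complemented subgroups whose order has no prime divisor smaller than $n$. Loukaki and Spyridakis \cite{LS26} then settled the case $n=3$: the only obstruction is the one of Hall and Paige, and in particular three subgroups of odd index have a common transversal. Loukaki \cite{Lou26} has since studied larger families that come from automorphisms of a group. We know of no published result that applies to an arbitrary family of four or more subgroups.

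In this paper we treat every $n$, with no hypothesis on the structure or the relative position of the subgroups. After factoring out their intersection we may take $G$ to be finite. We identify a subset of $G$ with the sum of its elements in the group ring $\ZZ[G]$. For a non-empty set $I\subseteq[n]=\{1,\dots,n\}$ put
\[
U_I=\sum_{i\in I}A_i,\qquad B_I=\bigcap_{i\in I}A_i,
\]
and let $W(I)\subseteq\ZZ[G]$ consist of all combinations $\sum_j c_jT_j$, where the $T_j$ are common transversals of $(A_i)_{i\in I}$ in $G$ and the $c_j$ are integers with sum $1$. Thus $W(I)$ is empty exactly when this subfamily has no common transversal.

\begin{maintheorem}\label{thm:A}
For every $n$ there is an integer $K(n)\ge n$ such that, for any subgroups $A_1,\dots,A_n$ of equal index in a finite abelian group $G$,
\begin{equation}\label{eq:main}
W([n])=\bigcap_{I:\ [U_I:B_I]\le K(n)}W(I).
\end{equation}
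In particular, $A_1,\dots,A_n$ have a common transversal if and only if the intersection on the right is not empty.
\end{maintheorem}

For $I=\{i\}$, the condition $w\in W(I)$ says that $w$ has sum $1$ on each coset of $A_i$. If this holds for all $i$ we call $w$ a \emph{signed transversal}. In general the condition is checked separately on each coset of $U_I$, modulo $B_I$ (Lemma \ref{lem:reduction}). So the right side of \eqref{eq:main} is defined by linear equations and congruences, which can be read off from a table of the families in groups of order at most $K(n)$. If $q$ is the common index, then $[G:B_{[n]}]\le q^n$. As linear Diophantine systems can be solved in polynomial time, we obtain

\begin{corollary}
For fixed $n$, one can decide in time polynomial in $q$ whether $n$ given subgroups of index $q$ with trivial intersection have a common transversal.
\end{corollary}

We shall see that primes greater than $n$ never obstruct a signed transversal. This gives the analogue, for every $n$, of the result on odd index in \cite{LS26}.

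\begin{maintheorem}\label{thm:B}
Any $n$ subgroups of equal finite index in an abelian group have a common transversal, provided that every prime divisor of the index exceeds $K(n)$.
\end{maintheorem}

In the language of lattices these results take the following form.

\begin{maintheorem}\label{thm:C}
Let $L_1,\dots,L_n$ be full-rank lattices of equal volume in $\RR^d$ whose sum $L$ is discrete, and let $H$ be their intersection. They have a common fundamental domain if and only if the right side of \eqref{eq:main} is non-empty for the subgroups $L_i/H$ of $L/H$. This is so whenever all prime divisors of $[L:L_1]$ exceed $K(n)$. When a common fundamental domain exists, it can be taken to be a finite union of parallelepipeds.
\end{maintheorem}

We do not estimate $K(n)$ or compute the table. So for $n\ge4$ we obtain a criterion, but not an explicit list of exceptions like the one in \cite{LS26}.

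The proof is by induction on $n$. We divide the subgroups into clusters of nearly equal subgroups, choose a common transversal for each cluster, and join these by a perfect matching in a hypergraph. The induction needs the full equality \eqref{eq:main}, and not only the existence statement. The matching is found by absorption. The overall scheme, and the splitting and elimination of signed edges, follow the work on designs of Keevash \cite{Kee24} and of Delcourt and Postle \cite{DP24}, and we use a form of the regularity boost of \cite{GKLO23}. Absorption was applied to complete mappings in \cite{MP25} and to toroidal queens in \cite{BK21}. In those problems the divisibility conditions are known explicitly, whereas for arbitrary subgroups we have no such description. We get around this with a lemma that produces small integer solutions of linear equations in an arbitrary finitely generated abelian group. Its proof is in the spirit of \cite{Ban93} and \cite{KLP17}, and rests on inequalities of Regev and Stephens-Davidowitz \cite{RS17}.

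Throughout, $[g]$ denotes the element of the group ring corresponding to $g$. For $t\in\RR/\ZZ$ we write $\langle t\rangle$ for its representative in $[-\frac12,\frac12)$, and we put $\|t\|=|\langle t\rangle|$ and $\ee(t)=e^{2\pi it}$.

Section \ref{sec:gauss} contains the lemma on integer solutions. In Section \ref{sec:red} we set up the induction and fix the notation, and Section \ref{sec:cubes} describes the local moves that we use. The transversals of the clusters are chosen in Section \ref{sec:local} and are joined in Sections \ref{sec:gen} and \ref{sec:match}. The three theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:ex} gives two examples.

\section{Gaussian sums}\label{sec:gauss}

The \emph{discrete Gaussian} on a lattice $\Lambda$ in a Euclidean space is the probability measure with weights proportional to $e^{-\pi|z|^2}$. We write $\EE_\Lambda$ for its expectation. For a positive definite quadratic form $Q$ put
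\[
f_Q(\Lambda,x)=\sum_{y\in\Lambda+x}e^{-\pi Q(y)}\Big/\sum_{y\in\Lambda}e^{-\pi Q(y)},
\]
and omit $Q$ when it is the standard form. By Poisson summation, $\EE_\Lambda\,\ee(u\cdot z)=f(\Lambda^*,u)$ for $u$ in the span of $\Lambda$. In particular $0<f\le1$. It is proved in \cite{RS17} that $f_Q(\Lambda,x)$ does not increase when $Q$ is replaced by a pointwise larger form, or when $\Lambda$ is replaced by a sublattice. (A sublattice $\Lambda_0$ of smaller rank is the limit of the sublattices $\Lambda_0+j!\,\Lambda$.)

\begin{lemma}\label{lem:contraction}
If a linear map $T$ of norm at most $1$ maps a lattice $\Lambda$ into a lattice $\Lambda'$, then $\EE_{\Lambda'}\,\ee(u\cdot z)\le\EE_\Lambda\,\ee(u\cdot Tz)$ for every $u$.
\end{lemma}

\begin{proof}
We may assume that each lattice spans its space. For $\tau>0$, the lattice $\{(\tau y,Ty):y\in\Lambda\}$ is contained in $\tau\Lambda\oplus\Lambda'$, and $\tau^2|y|^2+|Ty|^2\le(1+\tau^2)|y|^2$. Hence
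\[
f_{(1+\tau^2)|\cdot|^2}(\Lambda,x)\le f(\tau\Lambda,\tau x)\,f(\Lambda',Tx)\le f(\Lambda',Tx).
\]
Letting $\tau\to0$ gives $f(\Lambda,x)\le f(\Lambda',Tx)$. The lemma is this inequality for the adjoint of $T$, which maps $\Lambda'^*$ into $\Lambda^*$.
\end{proof}

For the rest of this section $\varepsilon>0$ is fixed, $N$ is large, and $\Gamma$ is a finitely generated abelian group. Its characters take values in $\RR/\ZZ$. Given a finite list $\cS$ of elements of $\Gamma$, let $\mu_\cS$ be the distribution of $\sum_{h\in\cS}Z_hh$, where the $Z_h$ are independent discrete Gaussians on $\ZZ$. Write $p_k=\Pr(Z_h=k)$. The measure $\mu_\cS$ is symmetric and has a positive Fourier transform, so it is largest at $0$. We say that $x\in\Gamma$ is \emph{stiff} for $\cS$ if
\[
\mu_{\cS_0}(x)\ge\tfrac12\,\mu_{\cS_0}(0)\qquad\text{for some sublist $\cS_0$ of $\cS$.}
\]
This property is preserved when $\cS$ is enlarged.

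\begin{lemma}\label{lem:count}
Suppose that $|\cS|\le N^2$ and that the sums $\sum Z_hh$ with integers $|Z_h|\le N$ take at most $\nu$ values. Then all but $O(\log 2\nu)$ members $h$ of $\cS$ are stiff for $\cS\setminus\{h\}$.
\end{lemma}

\begin{proof}
Build $\cS$ one member at a time. Adjoining $h$ to $\cS_0$ replaces $\mu_{\cS_0}(0)$ by $\sum_kp_k\mu_{\cS_0}(kh)$. This is at most $\mu_{\cS_0}(0)$, and it is at most $(1-p_1)\mu_{\cS_0}(0)$ if $h$ is not stiff for $\cS\setminus\{h\}$. On the other hand $\mu_\cS(0)=\max\mu_\cS\ge1/(2\nu)$.
\end{proof}

The next lemma turns a small real solution of an equation into a small integer solution.

\begin{lemma}\label{lem:gauss}
Let $\cX$ be a set of at most $N^2$ elements of $\Gamma$ and $\cS$ a list of at most $N^2$ members of $\cX$. Assume that every member of $\cX$ is stiff for $\cS$. Let $y\in\Gamma$ and $c\in[-1,1]^\cS$, and put $\lambda=N^{-\varepsilon/4}$. Suppose that
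\begin{equation}\label{eq:hyp}
\Big\|\varphi(y)-\sum_{h\in\cS}c_h\langle\varphi(h)\rangle\Big\|\le\frac1{100}
\end{equation}
for every character $\varphi$ of $\Gamma$ with $\|\varphi\|\le\lambda$ on $\cX$. Then $y=\sum_{h\in\cS}Z_hh$ for some integers $Z_h$ with $|Z_h|\le N^\varepsilon$.
\end{lemma}

\begin{proof}
Let $r=\lceil N^\varepsilon\rceil$ and $s=\sqrt r$. We use the Poisson formula
\begin{equation}\label{eq:poisson}
\sum_{k\in\ZZ}e^{-\pi(k-b)^2/s^2}\ee(kt)=s\sum_{\psi\in t+\ZZ}e^{-\pi s^2\psi^2}\ee(b\psi),
\end{equation}
and we put $\vartheta(t)=\sum_{\psi\in t+\ZZ}e^{-\pi s^2\psi^2}\le2$. Consider the pairs $(\varphi,\psi)$, where $\varphi$ is a character and $\psi\in\RR^\cS$ satisfies $\psi_h\in\varphi(h)+\ZZ$. Give them the probability measure whose density, with respect to Haar measure in $\varphi$ and counting measure in $\psi$, is proportional to $e^{-\pi s^2|\psi|^2}$.

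Fix $x\in\cX$, and let $\cS_0$ witness its stiffness. Let $\Lambda_0\subseteq\Lambda_1$ be the lattices of integer relations among the members of the lists $(\cS_0,x)$ and $(\cS,x)$, and let $z_x$ denote the last coordinate. For the discrete Gaussian on $\Lambda_0$ we have $\Pr(z_x=1)\ge p_1/2$, and so $\EE_{\Lambda_0}\ee(tz_x)\le e^{-c_0\|t\|^2}$ with an absolute constant $c_0>0$. Apply Lemma \ref{lem:contraction} to the map $(z_1,\dots,z_r)\mapsto s^{-1}\sum z_i$ from $\Lambda_0^r$ to $s^{-1}\Lambda_1$. Together with \eqref{eq:poisson} and the orthogonality of characters, this gives
\[
\frac{\EE\,\vartheta(\varphi(x)+t)}{\EE\,\vartheta(\varphi(x))}=\EE_{s^{-1}\Lambda_1}\ee(stz_x)\le e^{-c_0r\|t\|^2}.
\]
If $\|\varphi(x)\|>\lambda$, then $\vartheta(\varphi(x)+t)\ge e^{-\pi}$ on an interval of length $2/s$ on which $\|t\|\ge\lambda/2$. Integrating over $t$, we find that $\Pr(\|\varphi(x)\|>\lambda)=O(se^{-c_0r\lambda^2/4})$. Moreover, given $\varphi$ with $\|\varphi(h)\|\le\lambda$, the probability that $\psi_h\ne\langle\varphi(h)\rangle$ is $O(e^{-r})$. So \eqref{eq:hyp} shows that $\|c\cdot\psi-\varphi(y)\|\le1/100$ with probability $1-o(1)$.

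For $b\in\RR^\cS$, let $\Theta(b)$ be the sum of $e^{-\pi|Z-b|^2/s^2}$ over all integer solutions $Z$ of $\sum Z_hh=y$. By \eqref{eq:poisson} and orthogonality,
\[
\Theta(b)=\Theta_0\cdot\EE\,\ee(b\cdot\psi-\varphi(y)),
\]
where $\Theta_0>0$ does not depend on $b$. Thus $\Theta(c)\ge\Theta_0/2$, so solutions exist, while $\Theta(b)\le\Theta_0$ for every $b$. Choose a solution $Z$ with probability proportional to $e^{-\pi|Z-c|^2/s^2}$. Changing the coordinate $c_h$ by $\pm s$ shows that $\exp(\pm2\pi(Z_h-c_h)/s)$ has mean at most $2e^\pi$. Hence with positive probability $|Z_h-c_h|\le s\log N$ for all $h$.
\end{proof}

\section{Reductions and notation}\label{sec:red}

\subsection{Reductions}
Our first lemma extends to $W(I)$ the standard reductions for common transversals (see \cite{ALS24,LS26}).

\begin{lemma}\label{lem:reduction}
Let $B\le A_i\le U\le G$ for all $i\in I$. Then $w\in W(I)$ if and only if, for every $g\in G$, the restriction of $[g]w$ to $U$ projects to an element of the set $W(I)$ formed for the subgroups $A_i/B$ of $U/B$.
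\end{lemma}

\begin{proof}
A common transversal in $G$ is obtained by choosing a translate of a common transversal in $U/B$, independently for each coset of $U$, and lifting its points arbitrarily. The integer affine span of a product of sets is the product of their spans. Finally, if there is a common transversal, then every $g$ lies in one, and changing the lift of this point gives the differences $[g]-[g+z]$ with $z\in B$. These generate the kernel of $\ZZ[G]\to\ZZ[G/B]$.
\end{proof}

So in proving Theorem \ref{thm:A} we may assume that $G=\sum A_i$ and $\bigcap A_i=0$. Put $N=|G|$. We prove the theorem by induction on $n$, together with the following statement, in which $c(n)$ depends only on $n$.
\begin{itemize}
\item[$(*)$] If a common transversal exists, there are an integer $1\le M\le N^{c(n)}$ and a sum $E$ of at most $N^{c(n)}$ differences of common transversals such that $Ex=Mx$ for every difference $x$ of common transversals.
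\end{itemize}
If $N\le K(n)$, which includes the case $n=1$, then \eqref{eq:main} is trivial. In this case $(*)$ holds once $c(n)$ is large enough in terms of $K(n)$, because there are finitely many families and every ideal of $\QQ[G]$ is generated by an idempotent. We may therefore assume that $N$ is as large as we wish in terms of $n$ and the constants for smaller $n$.

The function $\operatorname{dist}(i,i')=\log_N[A_i:A_i\cap A_{i'}]$ is a pseudometric on $[n]$, and $[U_I:B_I]\le N^{2n\operatorname{diam}I}$. Fix a sequence $1/(4n)=\gamma_0>\gamma_1>\dots>\gamma_{n^2}>0$ in which each term is sufficiently small in terms of $n$ and the preceding term. Some interval $(\gamma_{j+1},\gamma_j]$ contains no distance. Then $\operatorname{dist}\le\gamma_{j+1}$ is an equivalence relation, and we call its classes $I_1,\dots,I_m$ the \emph{clusters}. Write $U_a=U_{I_a}$ and $B_a=B_{I_a}$, and put $\gamma=\gamma_j/2$, $\delta=2n\gamma_{j+1}$ and $\kappa=N^\delta$. Then
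\begin{equation}\label{eq:sep}
[U_a:B_a]\le\kappa,\qquad[B_b+U_a:U_a]\ge N^{\gamma_j}\kappa^{-2}\ge N^\gamma\quad(a\ne b).
\end{equation}
In particular $m\ge2$. We choose further constants so that
\[
\delta\ll\varepsilon\ll\alpha\ll\beta=\frac{\gamma}{300m^2},\qquad\text{and we put}\quad\rho=N^{-\alpha}.
\]
Here each constant is sufficiently small in terms of $n$ and those to its right.

The left side of \eqref{eq:main} is plainly contained in the right side. From now on we fix an element $w$ of the right side. Taking $K(n)\ge K(n-1)$, we have by induction
\[
w\in W(I_1)\cap\dots\cap W(I_m).
\]
We must prove that $w\in W([n])$ and that $(*)$ holds.

\subsection{Notation}
The letter $C$ denotes constants that depend only on $n$, and $x\lesssim y$ means $x\le\kappa^Cy$. Note that this absorbs powers of $\log N$. We put $D=|B_1|$, so that $D\ge N^\gamma$ and $D\lesssim|B_a|\lesssim D$ for all $a$.

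A \emph{vertex} of \emph{part} $a$ is an element of $G/B_a$. We regard $g\in G$ as an \emph{edge} with the $m$ vertices $g+B_a$. The linear map $\partial$ sends $[g]$ to the sum of its vertices, and sets of vertices are identified with their indicator functions. A \emph{block} is the set of vertices of some part $a$ that lie in one coset of $U_a$. A \emph{cell} is the set of vertices of some part $a$ that lie in one coset of $B_a+B_b$, for some $b\ne a$. By \eqref{eq:sep}, at most a fraction $N^{-\gamma}$ of a cell lies in any one block.

A non-negative function on the vertices is \emph{$\theta$-sparse} if its average on every cell is at most $\theta$. This applies to sets, and to lists counted with multiplicity. The union of the blocks met by a $\theta$-sparse set is $\kappa\theta$-sparse.

Let $P_a$ denote averaging over cosets of $B_a$. For a function $x$ on the vertices put $\tilde x_a(g)=x(g+B_a)/|B_a|$ and
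\begin{equation}\label{eq:R}
Rx=\sum_a\prod_{b<a}(1-P_b)\,\tilde x_a=\sum_a\tilde x_a+x^\flat .
\end{equation}
Thus $x^\flat$ collects the terms in which some $\tilde x_a$ is averaged over at least one $B_b$ with $b\ne a$. We have $\|Rx\|_1\le2^m\|x\|_1$, and by telescoping
\begin{equation}\label{eq:Rinv}
R\,\partial\Psi=\Psi-\prod_a(1-P_a)\Psi,\qquad\partial R\,\partial\Psi=\partial\Psi\qquad(\Psi\in\RR[G]).
\end{equation}

A \emph{local transversal} of a block of part $a$ is a translate, lying in that block, of a common transversal of $(A_i/B_a)_{i\in I_a}$ in $U_a/B_a$. Its density in the block is $d_a=q|B_a|/N\ge1/\kappa$, where $q=[G:A_1]$. A set $T\subseteq G$ is a common transversal of $A_1,\dots,A_n$ exactly when $\partial T$ restricts to a local transversal on every block.

Let $\cM_a\subseteq\ZZ[G/B_a]$ be generated by the differences of two local transversals of the same block, and let $\cK_a$ be its preimage in $\ZZ[G]$. By Lemma \ref{lem:reduction}, $W(I_a)=w+\cK_a$. Let $\cI_a\subseteq\cK_a$ be the ideal generated by the elements $1-[z]$ with $z\in B_a$. We put $\cM=\bigoplus\cM_a$ and define ideals
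\[
\cJ=\prod_a\cI_a\ \subseteq\ \cP=\prod_a\cK_a\ \subseteq\ \cK=\bigcap_a\cK_a=\partial^{-1}\cM .
\]

By $(*)$ for the clusters, there are an integer $1\le M_a\lesssim1$ and a sum $E_a$ of $\lesssim1$ differences of local transversals of $U_a/B_a$ such that $E_ax=M_ax$ for all $x\in\cM_a$. The $U_a$-translates of these differences generate a subgroup of index at most $M_a^\kappa$ in $\cM_a\cap\ZZ[U_a/B_a]$, so $\kappa\log_2M_a$ further differences suffice to generate the latter. Hence there is a $U_a$-invariant family $\cT_a$ of $\lesssim1$ local transversals of $U_a/B_a$ which contains those occurring in $E_a$, and whose translated differences generate $\cM_a$.

It follows that $\cK_a$ is generated as an ideal by the \emph{elementary} elements: the $1-[z]$ with $z\in B_a$, and the $\tilde T-\tilde T'$ where $\tilde T,\tilde T'\subseteq U_a$ are lifts of members of $\cT_a$. So $\cP$ is generated as a group by the \emph{basic products} $[g]f_1\cdots f_m$, with $f_a$ elementary in $\cK_a$. Let $\tilde E_a$ be a lift of $E_a$ to a sum of elementary elements, and put
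\[
E=\prod_a\sum_{z\in B_a}\big(M_a(1-[z])+[z]\tilde E_a\big),\qquad M=\prod_aM_a|B_a|.
\]
The $a$-th factor of $E$ acts on $\cK_a$ as multiplication by $M_a|B_a|$. Therefore
\begin{equation}\label{eq:E}
\begin{gathered}
E\text{ is a sum of at most }N^{m+1}\text{ basic products},\\
M\le N^{m+1},\qquad Ex=Mx\quad(x\in\cK).
\end{gathered}
\end{equation}
In particular $M\cK\subseteq\cP$. We call an ideal $\cN$ \emph{admissible} if
\[
\cP\subseteq\cN\subseteq\cK\qquad\text{and}\qquad\log[\cK:\cN]\le\rho N/D.
\]
In Sections \ref{sec:local}--\ref{sec:match} we fix an admissible $\cN$ and construct a common transversal in $w+\cN$.

\section{Cubes}\label{sec:cubes}

Given $z_a\in B_a$, write $z_S=\sum_{a\in S}z_a$ for $S\subseteq[m]$. The group $\cJ$ is generated by the \emph{cubes}
\[
[g]\prod_a(1-[z_a])=\sum_S(-1)^{|S|}[g+z_S].
\]
The vertices of part $c$ of a cube are indexed by the sets $S$ with $c\notin S$. The vertex indexed by $S$ belongs to the two edges indexed by $S$ and $S\cup\{c\}$, which have opposite signs. We use three kinds of random \emph{extension}.
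\begin{enumerate}
\item A \emph{star} at a root vertex $v$ is a uniformly random edge through $v$.
\item A \emph{splitting} of a root edge $g$ is the cube above, with independent uniform $z_a$. Modulo $\cJ$ it replaces $[g]$ by $\sum_{S\ne\emptyset}(-1)^{|S|-1}[g+z_S]$. Each of the \emph{near} edges $g+z_a$ keeps the sign of $g$ and one of its vertices. The other edges keep no vertex of $g$.
\item An \emph{elimination} has two root edges $g$ and $g'=g+z_a$, which share their vertex $v$ of part $a$ and lie in different blocks in all other parts. It is the cube above, with the remaining $z_b$ independent and uniform. Modulo $\cJ$ it replaces $[g]-[g']$ by edges which keep the other vertices of $g$ and $g'$, with their signs, but do not keep $v$.
\end{enumerate}
The vertices of an extension that are not inherited from its roots are called \emph{new}.

Call a random vertex \emph{spread} if its distribution is a mixture of uniform distributions on cells. A new vertex of part $c$ is a vertex of an edge $g+z_S$, where $g$ is a root (for a star, any edge through the root) and $S$ is a set of random directions containing some $b\ne c$. Averaging over $z_b$ first, we see two things. New vertices are spread. And if the root vertices of a list of extensions form a $\theta$-sparse list, then the expected number of times that a given vertex occurs as a new vertex is $\lesssim\theta$.

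Two new vertices of the same part differ either in a random direction or by the fixed element $z_a$ of an elimination. So by \eqref{eq:sep}, the new vertices of an extension lie in distinct blocks with probability at least $1-CN^{-\gamma}$.

A set $\Omega$ of vertices is \emph{$\sigma$-rich} if, for every extension, the new vertices lie in $\Omega$ and in distinct blocks with probability at least $\sigma$. Deleting a $\theta$-sparse set lowers $\sigma$ by at most $C\theta$.

\begin{lemma}\label{lem:conc}
Give the blocks independent random states. Let $\omega$ be a random tuple of at most $C$ spread vertices, independent of the states. Consider an event determined by $\omega$ and by the states of the blocks that $\omega$ meets. Its conditional probability, given the states, is within $N^{-\gamma/3}$ of its mean, except with probability at most $\exp(-N^{\gamma/4})$.
\end{lemma}

\begin{proof}
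Changing the state of one block changes the conditional probability by at most the probability that $\omega$ meets this block. These numbers are at most $CN^{-\gamma}$ and their sum is at most $C$. Now apply McDiarmid's inequality.
\end{proof}

We shall apply this lemma, and the Chernoff and Hoeffding bounds, to at most $N^C$ events at a time, so that with high probability their conclusions hold simultaneously.

\begin{lemma}\label{lem:embed}
Let $N^{-\gamma/2}\le\theta\le\sigma^2N^{-\varepsilon}$, and let $F$ be a $\theta$-sparse set. Let $\omega_1,\dots,\omega_r$ be random tuples of at most $C$ spread vertices, in which the expected total number of occurrences of each vertex is at most $\theta$. Suppose that each $\omega_i$ has a set of acceptable values, of probability at least $\sigma$, and that the entries of an acceptable value lie in distinct blocks. Then one can choose acceptable values whose entries all lie in distinct blocks, none of which meets $F$, and together form a $(4\theta/\sigma)$-sparse set.
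\end{lemma}

\begin{proof}
Choose the values in turn, each conditioned on being acceptable and on avoiding the blocks that meet $F$ or an earlier value. Stop if the chosen vertices cease to be $(4\theta/\sigma)$-sparse. Until then the excluded blocks form a $(5\kappa\theta/\sigma)$-sparse set, so we condition on an event of probability at least $\sigma/2$. Thus the number of chosen vertices in a cell of size $k$ is a sum of increments of size at most $C$, whose conditional means add up to at most $2\theta k/\sigma$. Since $\theta k\ge N^{\gamma/2}$, the Chernoff bound shows that with high probability we never stop.
\end{proof}

Our last lemma moves a signed collection of edges into a rich set.

\begin{lemma}\label{lem:confine}
Let $\Omega$ be $\sigma$-rich with $\sigma\ge N^{-\gamma/4}$, and let $\Psi\in\RR[G]$ be such that $\partial\Psi$ is supported on $\Omega$.
\begin{enumerate}
\item[(a)] If $\Psi\in\ZZ[G]$, there is $\Psi'\in\Psi+\cJ$, supported on the edges inside $\Omega$, with $\|\Psi'\|_1\le C\|\Psi\|_1$.
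\item[(b)] Let $\mu(v)$ be the sum of $|\Psi|$ over the edges through $v$ that are not inside $\Omega$. Suppose that $\sigma\gtrsim1$, that $\mu$ is $\theta$-sparse, and that $\mu\le\theta$ on $\Omega$. Then there is $\Psi'\in\RR[G]$, supported on the edges inside $\Omega$, with $\partial\Psi'=\partial\Psi$ and with $|\Psi'-\Psi|\lesssim\theta/D$ on these edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Split every edge of $\Psi$ that is not inside $\Omega$, taking the new vertices in $\Omega$. The only edges that now leave $\Omega$ are near edges with exactly one vertex $v$ outside it. As $\partial\Psi(v)=0$, the positive and the negative near edges at $v$ have the same total weight, and we pair them off. For each pair $g,g'$ choose a third edge $g''$ through $v$, whose other vertices are in $\Omega$ and avoid the blocks of $g$ and $g'$. A star has this property with probability at least $\sigma/2$. Then eliminate $[g]-[g'']$ and $[g'']-[g']$, again with new vertices in $\Omega$. This proves (a).

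For (b), couple the positive and negative weights at $v$ in any way, and replace each of the other choices by the average over all allowed choices. Each of these distributions has density $\lesssim1$ with respect to the unconditioned one. Hence the near edges through a vertex $v$ receive weight $\lesssim\mu(v)/D$ each, and so do the edges $g''$. For $v\in\Omega$ this is $\lesssim\theta/D$. Every other edge that we create involves averaging over at least one further subgroup $B_b$. So the weight it receives is $\lesssim D^{-1}$ times an average of $\mu$ over a union of cells, and this is $\lesssim\theta/D$.
\end{proof}

\section{The choice of local transversals}\label{sec:local}

Suppose that local transversals have been prescribed in at most $N^\varepsilon$ blocks. In every other block, of part $a$ say, place a translate of a uniformly random member of $\cT_a$, independently of the other blocks. Let $V^0$ be the union of all these local transversals.

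Let $\cX$ be the family of the elements $h=[v](T-T')\in\cM_a$, indexed by $a$, by $v\in G/B_a$ and by $T,T'\in\cT_a$. It generates $\cM$ and is closed under negation. For $z_b\in B_b$ ($b\ne a$), the element $\prod_{b\ne a}(1-[z_b])\,h$ of $\cM_a$ is the image under $\partial$ of a basic product. So
\begin{equation}\label{eq:switch}
h\equiv\sum_{\emptyset\ne S\subseteq[m]\setminus\{a\}}(-1)^{|S|-1}[z_S]\,h\pmod{\partial\cP}.
\end{equation}
We say that $(z_b)$ is a \emph{switch} for $h$ if the vertices $v+z_S$ in this sum lie in distinct blocks, on which $V^0$ equals $[v+z_S]T'$ for odd $|S|$ and $[v+z_S]T$ for even $|S|$. In that case adding the right side of \eqref{eq:switch} to $V^0$ replaces these local transversals by others.

The prescribed blocks change the probabilities below by at most $CN^{\varepsilon-\gamma}$. So by Lemma \ref{lem:conc} we can fix $V^0$ with the following properties.
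\begin{enumerate}
\item[(V1)] $V^0$ is $\sigma$-rich for some $\sigma\gtrsim1$.
\item[(V2)] The density of $V^0$ in each cell of part $a$ is within $N^{-\gamma/4}$ of $d_a$. Among the edges through a vertex of part $a$, the proportion whose other vertices lie in $V^0$ is within $N^{-\gamma/4}$ of $\prod_{b\ne a}d_b$.
\item[(V3)] For every $h\in\cX$, a random tuple $(z_b)$ is a switch for $h$ with probability $\gtrsim1$.
\end{enumerate}

The set $V^0$ need not lie in $\partial\ZZ[G]$. We now correct this.

\begin{proposition}\label{prop:local}
There is $\Phi\in w+\cN$ such that $V=\partial\Phi$ is a set which meets every block in a local transversal. Moreover $V$ agrees with $V^0$ on the prescribed blocks, and the symmetric difference $V\triangle V^0$ is $\rho N^{3\varepsilon}$-sparse.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:gauss} to $\Gamma=\cM/\partial\cN$ and to $y=\partial w-V^0\in\cM$. Put $p=\rho N^\varepsilon$ and $\ell=\lceil\log^2N\rceil$. For $j\le\ell$ let $\cS_j$ contain each member of $\cX$ independently with probability $p$, and let $\cS$ be the concatenation of the $\cS_j$. With high probability, the vertices $v$ that index the members of $\cS$ form a $\kappa^Cp$-sparse list.

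\textbf{Step 1.} \emph{Every member of $\cX$ is stiff for $\cS$.}

A random choice gives a set $Y$ of $\lesssim\rho N/D$ vertices such that every vertex lies in an edge whose other vertices are in $Y$. Modulo $\partial\ZZ[G]$, a combination of members of $\cS_j$ with coefficients at most $N$ is therefore congruent to a vector supported on $Y$ with entries at most $N^4$. Two elements of $\cM$ that are congruent modulo $\partial\ZZ[G]$ differ by an element of $\partial\cK$. As $\cN$ is admissible, Lemma \ref{lem:count} applies to $\cS_j$ with $\log\nu\lesssim\rho N/D$.

Let $\eta$ be the probability that $h=[v](T-T')$ is not stiff for $\cS_j\setminus\{h\}$. It does not depend on $v$, since $G$ acts on $\Gamma$, and the event is independent of whether $h\in\cS_j$. Summing over $v$ gives $p\eta\,[G:B_a]\lesssim\rho N/D$, and so $\eta\le1/2$. The $\cS_j$ are independent, so $h$ fails to be stiff for $\cS$ with probability at most $2^{-\ell}$. Thus Step 1 holds with high probability.

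\textbf{Step 2.} \emph{The real solution.}

Let $Q$ act on functions on part $a$ as $1-\prod_{b\ne a}(1-P_b)$. It preserves $\cM\otimes\RR$, and $\|Qx\|_\infty$ is at most $2^m$ times the largest absolute value of a cell average of $x$. Let $d$ be the function that equals $d_a$ on part $a$. On each block it is the average of the translates of a local transversal, so $x_0=Q(d-V^0)$ lies in $\cM\otimes\RR$. By (V2), $\|x_0\|_\infty\le2^mN^{-\gamma/4}$.

Every $x\in\cM_a\otimes\RR$ equals $M_a^{-1}\sum_vx(v)[v]E_a$. So, given $x_{j-1}\in\cM\otimes\RR$, we can write $x_{j-1}=\sum_{h\in\cX}b_hh$ with $|b_h|\lesssim\|x_{j-1}\|_\infty$. Put $c_h=b_h/p$ for $h\in\cS_j$, and
\[
x_j=Q\Big(x_{j-1}-\sum_{h\in\cS_j}c_hh\Big).
\]
The average of the bracket on a cell of size $k\ge N^\gamma$ is a sum of $\lesssim k$ independent terms of mean zero, each of size $\lesssim\|x_{j-1}\|_\infty/(pk)$. By Hoeffding's inequality, with high probability $\|x_j\|_\infty\le N^{-\gamma/4}\|x_{j-1}\|_\infty$. We stop after $r=\lceil12/\gamma\rceil$ rounds and put $c_h=0$ on the remaining lists. Then $|c_h|\le1$ for all $h$, and $\|x_r\|_1\le1/100$.

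\textbf{Step 3.} \emph{Condition \eqref{eq:hyp} holds.}

Let $\varphi$ be a character of $\Gamma$ with $\|\varphi\|\le\lambda$ on $\cX$. Define a real linear functional by
\[
\psi(x)=\sum_aM_a^{-1}\sum_{v\in G/B_a}x(v)\,\langle\varphi([v]E_a)\rangle .
\]
Then $|\psi(x)|\le\|x\|_1$. For $h\in\cX$ of part $a$, the numbers $M_a\psi(h)$ and $M_a\langle\varphi(h)\rangle$ are both congruent to $\varphi(E_ah)=M_a\varphi(h)$ modulo $1$. Both are $\lesssim\lambda$ in absolute value, so they are equal. Thus $\psi(h)=\langle\varphi(h)\rangle$, and $\psi\equiv\varphi$ on $\cM$.

If $\Pi$ is a basic product, then $\partial\Pi$ is a sum of $\lesssim1$ members of $\cX$, and $\varphi(\partial\Pi)=0$. So $\psi(\partial\Pi)$ is an integer of absolute value $\lesssim\lambda$, that is, zero. Hence $\psi$ vanishes on $\partial\cP\otimes\RR=\partial\cK\otimes\RR$. This space contains $x-Qx$ for every $x\in\cM\otimes\RR$, by \eqref{eq:switch}. It also contains $\partial w-d$, because this vector lies in $\cM\otimes\RR$ and equals $\partial(w-\frac qNG)$. Therefore
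\[
\varphi(y)\equiv\psi(y)=\psi(x_0)=\sum_{h\in\cS}c_h\langle\varphi(h)\rangle+\psi(x_r),
\]
which gives \eqref{eq:hyp}.

Lemma \ref{lem:gauss} now gives $y\equiv\sum Z_hh\pmod{\partial\cN}$ with $|Z_h|\le N^\varepsilon$. For each $h\in\cS$ we ask for $|Z_h|$ switches for $h$ or for $-h$, according to the sign of $Z_h$. The random vertices $v+z_S$ are spread, and each vertex occurs among them $\lesssim\rho N^{2\varepsilon}$ times in expectation. By (V3) and Lemma \ref{lem:embed}, the switches can be chosen in distinct blocks, none of them prescribed, whose union is $\kappa^C\rho N^{2\varepsilon}$-sparse. Performing all of them turns $V^0$ into a set $V\equiv V^0+y=\partial w\pmod{\partial\cN}$.
\end{proof}

\section{A sparse set of generators}\label{sec:gen}

This section gives the second application of Lemma \ref{lem:gauss}. It supplies the algebraic part of our absorber.

\begin{proposition}\label{prop:gen}
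Let $Y_0$ contain each vertex independently with probability $\rho$. With high probability there are a $\kappa^C\rho$-sparse set $Y\supseteq Y_0$ and a list $\cS$ of edges inside $Y$, with $\lesssim N^\varepsilon$ of them through each vertex, such that the following holds. Whenever $\Phi\in\ZZ[G]$ and $\partial\Phi$ is a subset of $Y_0$, there is $Z=\sum_{h\in\cS}Z_h[h]$ with integers $|Z_h|\le N^\varepsilon$ such that $\partial Z=\partial\Phi$ and $Z\equiv\Phi\pmod\cN$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil\log^2N\rceil$, let $Y_1,\dots,Y_\ell$ be further independent copies of $Y_0$, and put $Y=Y_0\cup\dots\cup Y_\ell$. In each round $j\le\ell$, \emph{select} every edge independently with probability $p=N^\varepsilon/(D\rho^{m-1})$. Let $\cS$ list the selected edges inside $Y$, over all rounds. By Lemma \ref{lem:conc} and the Chernoff bound, with high probability $Y$ is $\kappa^C\rho$-sparse and $N^{-\gamma/4}$-rich, and each vertex lies in $\lesssim N^\varepsilon$ members of $\cS$.

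We apply Lemma \ref{lem:gauss} to $\Gamma=\ZZ[G]/(\cN\cap\ker\partial)$ and $y=\Phi$, taking for $\cX$ the set of edges inside $Y$. Note that $\cJ\subseteq\cN\cap\ker\partial$.

\textbf{Step 1.} \emph{Every edge inside $Y$ is stiff for $\cS$.}

As $\ker\partial\subseteq\cK$, at most $[\cK:\cN]$ elements of $\Gamma$ have a given image under $\partial$. So Lemma \ref{lem:count} applies to the edges inside $Y_j$ selected in round $j$, with $\log\nu\lesssim|Y_j|+\rho N/D$.

Fix an edge $g$. Let $\eta$ be the probability that $g$ is not stiff for the list of edges $h\ne g$ that are selected in round $j$ and have all their vertices in $Y_j\cup g$. By translation, $\eta$ does not depend on $g$. The event is independent of whether $g$ is selected and lies inside $Y_j$. Summing over $g$ gives $Np\rho^m\eta\lesssim\rho N/D$, and so $\eta\le1/2$. These events are independent for different $j$. Hence with high probability every $g$ is stiff for one of its $\ell$ lists. If $g$ lies inside $Y$, that list is part of $\cS$.

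\textbf{Step 2.} \emph{For every $x\in\partial\RR[G]$ supported on $Y_0$ with $\|x\|_\infty\le1$, there is $c\in[-1,1]^\cS$ with $\|x-\partial c\|_1\le N^{-2}$.}

Let $\xi_g$ be $1/p$ if $g$ is selected in round $j$, and $0$ otherwise. Let $\zeta_v$ be $1/\rho$ if $v\in Y_j$, and $0$ otherwise. Write $\deg v=|B_a|$ for $v$ in part $a$, and define a random version of the operator \eqref{eq:R} by
\[
R_jx(g)=\xi_g\Big(\sum_{v\in g}\frac{x(v)}{\deg v}\prod_{u\in g\setminus v}\zeta_u+x^\flat(g)\prod_{u\in g}\zeta_u\Big).
\]
Let $x\in\partial\RR[G]$ be a fixed vector with $\kappa^C\rho$-sparse support. Then
\begin{equation}\label{eq:flat}
\|x^\flat\|_\infty\lesssim\rho\|x\|_\infty/D,\qquad\|x^\flat\|_2^2\lesssim\rho\|x\|_2^2/D,
\end{equation}
the second by the Cauchy--Schwarz inequality. The first gives $\|R_jx\|_\infty\lesssim N^{-\varepsilon}\|x\|_\infty$. We claim that
\begin{equation}\label{eq:var}
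\EE\,\|x-\partial R_jx\|_2^2\lesssim N^{-\varepsilon}\|x\|_2^2 .
\end{equation}
Indeed, $\partial R_jx(u)=x(u)\Sigma_1+\zeta_u\Sigma_2$, where $\Sigma_1$ comes from the terms with $v=u$. Both $\Sigma_1$ and $\Sigma_2$ are sums over the edges through $u$, and neither involves $\zeta_u$. Their means are $1$ and $\partial Rx(u)-x(u)$, and the latter is $0$ by \eqref{eq:Rinv}. So we have to bound $\sum_u\big(x(u)^2\operatorname{Var}\Sigma_1+\rho^{-1}\operatorname{Var}\Sigma_2\big)$. The second moments of the individual terms contribute
\[
\lesssim p^{-1}\big(\rho^{1-m}\|x\|_2^2/D+\rho^{-m}\|x^\flat\|_2^2\big)\lesssim N^{-\varepsilon}\|x\|_2^2 .
\]
The terms of two different edges through $u$ are independent unless the edges share a second vertex. By \eqref{eq:sep}, each edge has $\lesssim DN^{-\gamma}$ such partners. Also $\sum_a\|\tilde x_a\|_2^2+\|x^\flat\|_2^2\lesssim\|x\|_2^2/D$. So these pairs contribute $\lesssim\rho^{-2m}N^{-\gamma}\|x\|_2^2$, and \eqref{eq:var} follows.

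Now start with $x_0=x$ as in the statement of Step 2, and put $x_j=x_{j-1}-\partial R_jx_{j-1}$ for $j\le r=\lceil20/\varepsilon\rceil$. Then $x_j$ lies in $\partial\RR[G]$, is supported on $Y_0\cup\dots\cup Y_j$, depends linearly on $x_0$, and is independent of the later rounds. Discard the unlikely event that one of these supports is not $\kappa^C\rho$-sparse. By \eqref{eq:var}, the mean of $\|x_r\|_2^2$ is then at most $N^{-10}\|x_0\|_2^2$. Apply this to an orthonormal basis of the space of vectors in $\partial\RR[G]$ supported on $Y_0$, and use Markov's inequality. We find that, with high probability, $\|x_r\|_2\le N^{-4}\|x_0\|_2$ for all $x_0$ simultaneously.

Let $c$ equal $R_jx_{j-1}$ on the edges of round $j\le r$, and $0$ on the others. Then $x-\partial c=x_r$. The bound on the degrees of $\cS$ gives $\|x_j\|_\infty\lesssim\|x_{j-1}\|_\infty$, and so $\|c\|_\infty\le\kappa^{Cr}N^{-\varepsilon}\le1$.

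\textbf{Step 3.} \emph{Condition \eqref{eq:hyp} holds for the vector $c$ that Step 2 gives for $x=\partial\Phi$.}

Let $\varphi$ be a character of $\Gamma$ with $\|\varphi\|\le\lambda$ on the edges inside $Y$. For each vertex $v\notin Y$ fix an edge $g_v$ through $v$ whose other vertices are in $Y$, and put
\[
\varphi^*(g)=\varphi\Big([g]-\sum_{v\in g\setminus Y}[g_v]\Big).
\]
By Lemma \ref{lem:confine}(a), $\|\varphi^*(g)\|\le C\lambda$ for all $g\in G$. Extended linearly, $\varphi^*$ agrees with $\varphi$ on every $\Psi$ for which $\partial\Psi$ is supported on $Y$. In particular it vanishes on cubes. The real function $\psi(g)=\langle\varphi^*(g)\rangle$ then vanishes on cubes too, since its value on a cube is an integer of absolute value at most $C\lambda$. By \eqref{eq:Rinv}, $\psi(\Psi)=\psi(R\,\partial\Psi)$ for all $\Psi\in\RR[G]$. Hence
\[
\varphi(\Phi)\equiv\psi(\Phi)=\sum_{h\in\cS}c_h\langle\varphi(h)\rangle+\psi\big(R(\partial\Phi-\partial c)\big),
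\]
and the last term is at most $2^mN^{-2}$ in absolute value. The proposition now follows from Lemma \ref{lem:gauss}.
\end{proof}

\section{The perfect matching}\label{sec:match}

We need the following special case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ20}.

\begin{theorem}\label{thm:egj}
Let $m\ge2$ and $\epsilon_0=1/(100m^2)$, and let $\Delta$ be large. Consider an $m$-uniform hypergraph with degrees at most $\Delta$, with at most $\Delta^{1/2}$ edges through any two vertices, and with at most $\exp(\Delta^{\epsilon_0^2})$ edges. Given at most $\exp(\Delta^{\epsilon_0^2})$ sets of edges, each of size at least $\Delta^{3/2}$, there is a matching that contains a fraction $(1\pm\Delta^{-\epsilon_0})/\Delta$ of each of these sets.
\end{theorem}

\begin{proposition}\label{prop:match}
Let $\Phi\in\ZZ[G]$, and suppose that $V=\partial\Phi$ is a set for which $V\triangle V^0$ is $\theta$-sparse, where $\theta=N^{-\alpha/2}$. Then there is a set $T\subseteq G$ with $\partial T=V$ and $T\equiv\Phi\pmod\cN$.
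\end{proposition}

\begin{proof}
Take $Y_0$, $Y$ and $\cS$ from Proposition \ref{prop:gen}, and put $X=Y_0\cap V\cap V^0$. By (V1) and Lemma \ref{lem:conc}, we may also assume that every star has its new vertices in $X$ with probability $\gtrsim\rho^{m-1}$.

The set $\Omega=(V\cap V^0)\setminus Y$ is $\sigma$-rich with $\sigma\gtrsim1$. In Steps 1--3 we make extensions in a bounded number of rounds. In each round we use Lemma \ref{lem:embed} to place the new vertices in $\Omega$, in distinct blocks that contain no new vertex of an earlier round.

\textbf{Step 1.} \emph{Tokens.}

A \emph{token} of sign $\eta=\pm1$ at a vertex $v$ is a set $\tau$ of vertices together with an element $\Phi_\tau\in\ZZ[G]$ such that $\partial\Phi_\tau=\tau-\eta v$. A star $g$ at $v$ gives a negative token $\tau=g\setminus v$, with $\Phi_\tau=[g]$. For a positive token, take a star $g$ at $v$ and then a star $g_u$ at each $u\in g\setminus v$, and put
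\[
\tau=\bigcup_u(g_u\setminus u),\qquad\Phi_\tau=\sum_u[g_u]-[g].
\]

Make a negative token $\tau_v$ at each $v\in X$. Further, for each $h\in\cS$ and each sign $\eta$, make $\lfloor N^\varepsilon\rfloor$ \emph{bundles}, each consisting of one token of sign $\eta$ at every vertex of $h$. There are $\lesssim N^{2\varepsilon}$ tokens at each vertex of $Y$, so the vertices used form a $\kappa^C\rho N^{2\varepsilon}$-sparse set. The tokens are pairwise disjoint.

By a \emph{pair} we mean any two tokens of opposite signs at the same vertex. If $F$ is the union of the tokens of a bundle or of a pair, then $F=\partial\Phi_F$, where
\begin{equation}\label{eq:cert}
\Phi_F=\eta[h]+\sum_\tau\Phi_\tau\quad\text{for a bundle},\qquad\Phi_F=\Phi_\tau+\Phi_{\tau'}\quad\text{for a pair}.
\end{equation}

\textbf{Step 2.} \emph{For each such $F$ there are matchings $\sM_F^+$ and $\sM_F^-$ such that $\sM_F^+-\sM_F^-\equiv\Phi_F\pmod\cJ$, and the vertices of $\sM_F^-$ are used for $F$ alone.}

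Regard each $\Phi_F$ as a signed list of at most $C$ edges. Each token lies in $\lesssim N^{2\varepsilon}$ pairs, so the vertices of all these lists together form a $\kappa^C\rho N^{4\varepsilon}$-sparse list. Split all of these edges. Each new vertex then lies in one positive and one negative edge.

At an old vertex $v$, the signs of the near edges coming from $\Phi_F$ add up to $\partial\Phi_F(v)$. So they can be paired off, positive with negative, leaving one positive edge if $v\in F$ and none otherwise. Paired edges lie in different blocks apart from $v$, and we eliminate them. After this, each vertex created for $F$ in this step lies in exactly one positive and one negative edge. Each vertex of $F$ lies in exactly one edge, which is positive, and no other vertex occurs. We let $\sM_F^+$ and $\sM_F^-$ consist of the positive and the negative edges.

\textbf{Step 3.} \emph{The absorber.}

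Lastly, make a star at each vertex of $V\setminus V^0$. Let $\sM_0$ be the matching that consists of these stars, the edges $\tau_v\cup\{v\}$ for $v\in X$, the matchings $\sM_F^+$ of the bundles, and the matchings $\sM_F^-$ of the pairs. Its vertex set $\partial\sM_0$ is a $\kappa^C\theta$-sparse subset of $V$. We claim:
\begin{itemize}
\item[$(\dagger)$] If $\Psi\in\ZZ[G]$ and $L=\partial\Psi$ is a subset of $X$, then there is a matching $\sM'$ with $\partial\sM'=\partial\sM_0-L$ and $\sM'\equiv\sM_0-\Psi\pmod\cN$.
\end{itemize}
To see this, take $Z$ from Proposition \ref{prop:gen}, applied to $\Psi$. Delete the edges $\tau_v\cup\{v\}$ with $v\in L$. For each $h\in\cS$ choose $|Z_h|$ bundles with the sign of $Z_h$, and replace their matchings $\sM_F^+$ by $\sM_F^-$. Apart from $L$, this uncovers a collection of tokens. Since $\partial Z=L$, the signs of the uncovered tokens at each vertex add up to zero. Divide them into pairs, and cover them by replacing the matchings $\sM_F^-$ of these pairs by $\sM_F^+$. By \eqref{eq:cert}, the total change is congruent to $-Z$ modulo $\cJ$. This proves $(\dagger)$.

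\textbf{Step 4.} \emph{A fractional perfect matching of $V'=V\setminus\partial\sM_0$.}

We have $V'\subseteq V^0$, and $V^0\setminus V'$ is $\kappa^C\theta$-sparse. So $V'$ is $\sigma$-rich with $\sigma\gtrsim1$. Let $u\in\RR[G]$ take the value $u_0=q/(N\prod d_a)$ on the edges inside $V^0$, and $0$ elsewhere. Then $1/D\lesssim u_0\lesssim1/D$, and (V2) gives $|\partial u-1|\lesssim N^{-\gamma/4}$ on $V^0$.

The vector $y=V'-\partial u$ equals $\partial(\Phi-\sM_0-u)$. It satisfies $|y|\le2$ on $V^0\setminus V'$ and $|y|\le\theta$ elsewhere. By \eqref{eq:Rinv}, the element $\Psi=u+Ry$ has $\partial\Psi=V'$. By \eqref{eq:R}, we have $|Ry|\lesssim1/D$ everywhere, and $|Ry|\lesssim\theta/D$ on the edges that miss $V^0\setminus V'$. Through a vertex outside $V^0\setminus V'$, only a fraction $\lesssim\theta$ of the edges meet that set. So the function $\mu$ of Lemma \ref{lem:confine}(b), for $\Omega=V'$, is $\lesssim1$ on $V^0\setminus V'$ and $\lesssim\theta$ elsewhere.

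That lemma gives $\Psi'$, supported on the edges inside $V'$, with $\partial\Psi'=V'$ and $|\Psi'-u_0|\lesssim\theta/D$ on these edges. In particular $0\le\Psi'\lesssim1/D$.

\textbf{Step 5.} \emph{Conclusion.}

Put $\Delta=N^{\gamma/2}$, and keep each edge $g$ independently with probability $\Delta\Psi'(g)$. With high probability every vertex of $V'$ has degree $(1\pm\Delta^{-1/3})\Delta$, and by \eqref{eq:sep} any two vertices lie in at most $\Delta^{1/2}$ kept edges. Apply Theorem \ref{thm:egj}, with $(1+\Delta^{-1/3})\Delta$ in place of $\Delta$, to the sets of kept edges that meet a given cell, for the cells with at least $\Delta$ vertices in $V'$. We get a matching that covers all but a fraction $N^{-\beta}$ of $V'$ in each of these cells. In the other cells $V'$ has density at most $N^{-\gamma/2}$. So the uncovered part of $V'$ is $N^{-\beta}$-sparse.

Since $\alpha\ll\beta$, Lemma \ref{lem:embed} lets us cover it by disjoint stars with their new vertices in $X$. We now have a matching $\sM_1$ with $\partial\sM_1=V'+L$ for some $L\subseteq X$. As $L=\partial(\sM_0+\sM_1-\Phi)$, we can apply $(\dagger)$ to $\sM_0+\sM_1-\Phi$. The set $T=\sM_1\cup\sM'$ has the required properties.
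\end{proof}

Putting Propositions \ref{prop:local} and \ref{prop:match} together, we get

\begin{theorem}\label{thm:exist}
Let $\cN$ be admissible. Let $\sM$ be a matching with at most $N^\varepsilon/m$ edges, whose vertices in each block are contained in a local transversal. Then $\sM$ is contained in a common transversal of $A_1,\dots,A_n$ that lies in $w+\cN$.
\end{theorem}

\begin{proof}
Prescribe such local transversals in the blocks met by $\sM$, and take $\Phi$ from Proposition \ref{prop:local}. Apply Proposition \ref{prop:match} to $\Phi-\sM$, and add $\sM$ to the resulting set.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

Theorem \ref{thm:exist}, with $\cN=\cK$, shows that a common transversal exists. To close the induction we must identify the ideal $\cD\subseteq\cK$ spanned by the differences of common transversals.

\begin{lemma}\label{lem:basic}
Every basic product is a sum of $\lesssim1$ differences of common transversals. In particular $\cP\subseteq\cD$.
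\end{lemma}

\begin{proof}
We first write an elementary element of $\cK_a$ as a sum of $\lesssim1$ random \emph{pieces} $F^+-F^-$. Write $1-[z]$ as $(1-[z'])+([z']-[z])$, with $z'$ uniform in $B_a$. In $\tilde T-\tilde T'$, move each point $t$ to $t+z_t$, with independent uniform $z_t\in B_a$. This gives one piece, and the corrections $\pm([t]-[t+z_t])$ are the others. In every piece, $F^+$ and $F^-$ are either single points that are congruent modulo $B_a$, or lifts of two local transversals of $U_a/B_a$. Moreover, the difference of any two of the points of a piece is uniform on a coset of $B_a$.

Do this independently for the factors of a basic product, and expand. We get $\lesssim1$ products $\Pi=[g]\prod_a(F_a^+-F_a^-)$. By \eqref{eq:sep}, with probability at least $1-\kappa^CN^{-\gamma}$ all of them have the following property: for each $a$, the sums $\sum_{b\ne a}t_b$, with $t_b$ a point of the $b$-th piece, are distinct modulo $U_a$.

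Write such a product as $\Pi^+-\Pi^-$, by collecting its positive and its negative terms. On each block, $\partial\Pi^+$ and $\partial\Pi^-$ are both zero, or are the same single vertex, or are two local transversals. So Theorem \ref{thm:exist}, with $\cN=\cK$, gives a common transversal $T\supseteq\Pi^+$. Then $T-\Pi$ is a common transversal as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We claim that $\cD=\cK$. Suppose not. The module $\cK/\cD$ is killed by $M$, by \eqref{eq:E} and Lemma \ref{lem:basic}. Let $\cN\supseteq\cD$ be a maximal proper submodule of $\cK$. Then $\cK/\cN\cong\ZZ[G]/\mathfrak m$ for a maximal ideal $\mathfrak m$, and this field has positive characteristic at most $M$.

For each $a$ we have $\big(\prod_{b\ne a}\cI_b\big)\cK\subseteq\cP$, so $\mathfrak m$ contains $\cI_b$ for some $b\ne a$. Hence it contains two of these ideals, say $\cI_b$ and $\cI_c$. The field is therefore a quotient of $\ZZ[G/(B_b+B_c)]$, and by \eqref{eq:sep}
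\[
\log[\cK:\cN]\le[G:B_b+B_c]\log M\lesssim N^{1-\gamma}/D .
\]
So $\cN$ is admissible.

Let $T_0$ be a common transversal and let $x\in\cK$. The only property of $w$ that we have used is that it lies in all the sets $W(I_a)$, and $T_0+x$ has this property. By Theorem \ref{thm:exist} there is a common transversal $T\in T_0+x+\cN$. Thus $x\in\cD+\cN=\cN$. As $x$ was arbitrary, this is a contradiction, and the claim follows.

Now $w\in T_0+\cK=T_0+\cD=W([n])$, which proves \eqref{eq:main}. Statement $(*)$ follows from \eqref{eq:E} and Lemma \ref{lem:basic}, for any $c(n)\ge n+2$. This completes the induction.
\end{proof}

For Theorem \ref{thm:B} we need one more lemma, which is independent of the rest of the argument.

\begin{lemma}\label{lem:signed}
Any $n$ subgroups of equal index in a finite abelian $p$-group have a signed transversal if $p>n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. A signed transversal in $\sum A_i$ can be copied to each coset of that group, so we may assume that $G=\sum A_i$. In this proof characters are complex valued. Let $q$ be the index, and let $H_i$ be the group of characters that are trivial on $A_i$. An element $w\in\ZZ[G]$ is a signed transversal exactly when the trivial character takes the value $q$ on it and all other characters in $H=\bigcup H_i$ take the value $0$.

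Let $1\ne\chi\in H$, and let $\mathcal O$ be the ring of integers of the cyclotomic field $\QQ(\chi)$. The set $I=\{i:\chi\in H_i\}$ is a proper subset of $[n]$, so $(A_i)_{i\in I}$ has a signed transversal $w_I$. For $j\notin I$ choose $a_j\in A_j$ with $\chi(a_j)\ne1$, and put
\[
u_\chi=\Big(\sum_gw_I(g)\chi(g)^{-1}[g]\Big)\prod_{j\notin I}\frac{1-[a_j]}{1-\chi(a_j)}.
\]
Then $\chi(u_\chi)=q$. Every other character in $H$ vanishes on $u_\chi$: those in some $H_i$ with $i\in I$ kill the first factor, and those in some $H_j$ with $j\notin I$ kill $1-[a_j]$.

Each $1-\chi(a_j)$ divides $\varpi=1-e^{2\pi i/p}$ in $\mathcal O$, and there are at most $n-1\le p-2$ such factors. So the coefficients of $u_\chi$ lie in $\varpi^{-(p-2)}\mathcal O$. The different of $\QQ(\chi)$ is divisible by that of $\QQ(e^{2\pi i/p})$, which is $(\varpi^{p-2})$. Hence the coefficientwise trace $\operatorname{Tr}u_\chi$ lies in $\ZZ[G]$. The Galois conjugates of $\chi$ take the value $q$ on it, and the other characters in $H$ take the value $0$. Therefore $q[0]-\sum_\chi\operatorname{Tr}u_\chi$ is a signed transversal, where $\chi$ runs over representatives of the Galois orbits in $H\setminus\{1\}$.
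\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Factor out the intersection of the subgroups. Then $|G|$ divides a power of the index, so its prime divisors all exceed $K(n)\ge n$. Hence $[U_I:B_I]\le K(n)$ only when the subgroups $A_i$ with $i\in I$ coincide, and the right side of \eqref{eq:main} is the set of signed transversals. Lemma \ref{lem:signed} gives a signed transversal for the $p$-parts of the $A_i$ in each Sylow $p$-subgroup of $G$. Their product is a signed transversal in $G$, and Theorem \ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We argue as in \cite{LS26}. Each $L_i$ has finite index in $L$, so $L/H$ is finite. A common fundamental domain meets $L$ in a set that projects to a common transversal of the groups $L_i/H$. Conversely, lift such a transversal to a finite set $F\subseteq L$, and let $P$ be a half-open fundamental parallelepiped of $L$. Then $F+P$ is a common fundamental domain. Now apply Theorems \ref{thm:A} and \ref{thm:B}.
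\end{proof}

\section{Examples}\label{sec:ex}

Let $p>K(n)$ be a prime, let $s_2,\dots,s_n$ be any integers, and consider the lattices
\[
L_1=p\ZZ^2,\qquad L_i=\{(x,y)\in\ZZ^2: y\equiv s_ix\pmod{p^2}\}\quad(2\le i\le n),
\]
all of volume $p^2$. By Theorem \ref{thm:B} they have a common fundamental domain made of $p^2$ unit squares. The image of $L_1$ in $(\ZZ/p^2)^2$ contains every element of order $p$, so it has no complement. Thus no common transversal in $(\ZZ/p^2)^2$ is a subgroup, and Theorem \ref{thm:B} could not have been proved by finding a common complement.

On the other hand, take the $n=p+1$ sublattices of index $p$ in $\ZZ^2$, and suppose that $w$ is a signed transversal of their images in $(\ZZ/p)^2$. The total sum of $w$ is $p$. Adding the sums of $w$ over the $p+1$ subgroups gives $p+1=p\,w(0)+p$, which is impossible. So Lemma \ref{lem:signed} fails for $p=n-1$. Since subgroups may be repeated, the example also shows that the bound in Theorem \ref{thm:B} has to exclude every prime smaller than $n$.

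\end{document}
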